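\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\err}{err}

\title[Irrational stable word norms]{The stable conjugation-invariant word norm can be irrational in right-angled groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

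\begin{document}
\begin{abstract}
We show that the stable conjugation-invariant word norm takes irrational, and even transcendental, values on right-angled Coxeter and Artin groups. We determine when it is rational on right-angled groups built by free and direct products, and show that its rationality on free groups depends on the generating set.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{norm} on a group $G$ is a function $\nu\colon G\to[0,\infty)$ which vanishes only at the identity and satisfies $\nu(g^{-1})=\nu(g)$ and $\nu(gh)\le\nu(g)+\nu(h)$. It is \emph{conjugation-invariant} if it is a class function. Any set $S$ which normally generates $G$ defines such a norm: $\|g\|_S$ is the least number of conjugates of elements of $S^{\pm1}$ whose product is $g$. Commutator length \cite{scl}, torsion length \cite{AC} and reflection length in Coxeter groups \cite{Dyer} all arise in this way. The associated \emph{stable length} is
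$$\tau_S(g)=\lim_{k\to\infty}\frac{\|g^k\|_S}{k}.$$
In this paper we prove that it need not be rational, even for the standard generators of a right-angled Coxeter group.

When $S$ is the standard generating set of a free group, a right-angled Artin group or a Coxeter group, we omit it from the notation. A \emph{right-angled group} is a right-angled Artin or Coxeter group. A \emph{parabolic subgroup} is a subgroup generated by some of the standard generators. The group is \emph{irreducible} if it is not a direct product of two proper parabolic subgroups. We write $F_2$ for the free group of rank two and $W_3$ for $\Z/2*\Z/2*\Z/2$.

Calegari \cite{Cal} proved that stable commutator length is rational in free groups, and Zhuang \cite{Zh} found finitely presented groups in which it is not. Avery and Chen \cite{AC} proved that stable torsion length is rational in free products of finite groups. The work closest to ours is that of Jaspars \cite{Jas}, who proved that $\tau$ is rational on free groups and virtually free Coxeter groups. More precisely, in these groups every sequence $a_k=\|g_1^k\cdots g_n^k\|$ is \emph{uniformly semi-arithmetic}: there are $m>0$ and $d\geq0$ with $a_{k+m}=a_k+d$ for all large $k$. Fournier-Facio, Lotz and Marquis \cite[Question~1.18]{FLM} have since asked whether stable reflection length is rational in every Coxeter group. The answer is no. Call a parabolic subgroup a \emph{large product} if it is the direct product of two parabolic subgroups, neither of which is virtually abelian.

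\begin{theorem}\label{T:main}
Let $G$ be an irreducible right-angled Artin or Coxeter group which contains a large product. Then there is $g\in G$ with $\tau(g)\in\Q(\sqrt5)\setminus\Q$.
\end{theorem}

With a third factor, many more values occur. A real number $\alpha$ is \emph{computable in polynomial time} if an integer $m_j$ with $|m_j-2^j\alpha|\le1$ can be computed in time polynomial in $j$.

\begin{theorem}\label{T:values}
Let $G$ be $(F_2\times F_2\times F_2)*\Z$ or $(W_3\times W_3\times W_3)*\Z/2$. For every real number $\alpha$ computable in polynomial time there are $g\in G$ and $p,q\in\Q$, with $p>0$, such that $\tau(g)=p\alpha+q$. Moreover, no algorithm decides whether a given element of $G$ has rational stable length.
\end{theorem}

The other hypothesis of Jaspars's theorem, that the generators are standard, cannot be removed either.

\begin{theorem}\label{T:free}
Every free group of sufficiently large finite rank has a finite generating set $S$ and a primitive element $g$ such that $\tau_S(g)$ is irrational.
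\end{theorem}

In the positive direction, Jaspars's argument extends once Parikh's theorem is replaced by a theorem of Lohrey and Steinberg \cite{LS}. Let $\mathcal C$ be the smallest class of groups which contains the trivial group and is closed under finitely generated subgroups, finite-index overgroups, direct products with $\Z$, and amalgams and HNN extensions over finite subgroups. It contains all finitely generated virtually free groups.

\begin{theorem}\label{T:rational}
Let $G$ be a Coxeter group or a right-angled Artin group whose irreducible factors lie in $\mathcal C$. Then $(\|g_1^k\cdots g_n^k\|)_k$ is uniformly semi-arithmetic for all $g_1,\dots,g_n\in G$. In particular, $\tau$ is rational on $G$.
\end{theorem}

\begin{cor}\label{C:dichotomy}
Let $G$ be a right-angled group built from its cyclic parabolic subgroups by free and direct products. Then $\tau$ is rational on $G$ if and only if no irreducible factor of $G$ contains a large product.
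\end{cor}

\begin{examples}\mbox{}
\begin{enumerate}
\item Stable reflection length takes an irrational value on the Coxeter group $(W_3\times W_3)*\Z/2$ of rank seven. It is rational on $W_3\times W_3$, and on every free product of finite and affine Coxeter groups.
\item The stable length is rational on $(F_2\times\Z^n)*\Z$ for every $n$, but not on $(F_2\times F_2)*\Z$.
\item Real algebraic numbers and $\pi$ are computable in polynomial time. Hence each group in Theorem~\ref{T:values} has transcendental stable lengths, and algebraic ones of every degree.
\end{enumerate}
\end{examples}

The proofs of Theorems~\ref{T:main} and~\ref{T:values} encode an optimisation problem for a finite automaton in a single group element. Computation in products of free groups goes back to Mihailova \cite{Mih}. The additional difficulty here is that any letter may be deleted at unit cost, so the computation must withstand errors. We control errors with quasimorphisms. As in Zhuang's examples, one of these is a translation number.

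\begin{remark}
We do not classify all right-angled groups. The Artin group of the path on four vertices and the Coxeter group of the pentagon are not covered by our results. In particular, we do not know whether stable reflection length is rational in hyperbolic Coxeter groups.
\end{remark}

\section{Cancellation diagrams}

\begin{defn}
Let $w$ be a word in the generators of a right-angled group, written in general position around the boundary of a round disc. A \emph{diagram} on $w$ is a family of straight chords with distinct endpoints, each joining a letter to an inverse letter, such that two chords cross only if their generators are distinct and commute. The remaining letters are \emph{unmatched}.
\end{defn}

The following is a form of the known equality between the norm and the cancellation length \cite{BGKM,Dyer}.

\begin{lemma}\label{L:diagram}
If $w$ represents $g$, then $\|g\|$ is the least number of unmatched letters in a diagram on $w$.
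\end{lemma}

\begin{proof}
Denote the least number by $\nu(w)$. It is unchanged when adjacent letters with distinct commuting generators are exchanged, and it does not increase when $ss^{-1}$ is inserted. Nor does it increase when $ss^{-1}$ is deleted. Indeed, if both letters were matched elsewhere, join their partners; a chord crossing the new chord crossed one of the old ones. In the other cases the number of unmatched letters does not grow. Thus $\nu$ depends only on $g$. It is subadditive, conjugation-invariant and at most one on generators, so $\nu(w)\le\|g\|$.

Conversely, deleting the unmatched letters leaves a word representing $1$. To see this, take a chord spanning a shortest subword. Its ends commute with all letters between them and can be cancelled; now repeat. Hence $\|g\|\le\nu(w)$.
\end{proof}

It follows that parabolic subgroups of right-angled groups are isometrically embedded, that the norm is additive on direct products, and that $\|g\|$ has the parity of the length of $w$.

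\begin{remark}\label{R:cut}
Let $R$ be a region cut out of the disc by disjoint chords of a diagram, and let $U$ be a parabolic subgroup not containing their generators. The chords belonging to $U$ meet $R$ in segments. These segments form a diagram on a word which we call the \emph{$U$-boundary} of $R$. It consists of the letters of $U$ on $\partial R$, together with one letter for each point where such a chord leaves $R$. By Lemma~\ref{L:diagram}, the norm of the $U$-boundary is at most the number of unmatched letters of $U$ on $\partial R$.
\end{remark}

\section{Counting maps}

Let $\Gamma$ be a group with a conjugation-invariant norm. A map $\Theta\colon G\to\Gamma$ with $\Theta(1)=1$ and $\Theta(g^{-1})=\Theta(g)^{-1}$ is a \emph{quasimorphism} of defect at most $C$ if $\|\Theta(gh)^{-1}\Theta(g)\Theta(h)\|\le C$ for all $g,h$. If $\|\Theta\|\le C'$ on $S$, then $\|\Theta\|\le C'+2C$ on conjugates of elements of $S^{\pm1}$, and so
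\begin{equation}\label{E:lipschitz}
\|\Theta(g)\|\le(C'+3C)\|g\|_S.
\end{equation}
For example, fix a reduced word $v$ in a free group. The number of occurrences of $v$ in the reduced word for $g$, minus the number of occurrences of $v^{-1}$, is a real quasimorphism \cite{Brooks}. The next lemma combines this construction with Rolli's split quasimorphisms \cite{Rolli}. A \emph{syllable} in a free product is a nontrivial element of a factor.

\begin{lemma}\label{L:counting}
Let $\Pi$ be a set of nonempty normal forms in a free product, closed under inversion. Suppose that, in any normal form, no occurrence of an element of $\Pi$ contains another, and each syllable lies in at most two occurrences. Let $\theta\colon\Pi\to\Gamma$ satisfy $\theta(\pi^{-1})=\theta(\pi)^{-1}$ and $\|\theta\|\le1$. Let $\Theta(g)$ be the product of the values of $\theta$ on the occurrences in $g$, from left to right. Then $\Theta$ is a quasimorphism of defect at most $6$.
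\end{lemma}

\begin{proof}
Clearly $\Theta(g^{-1})=\Theta(g)^{-1}$. If $upv$ is a normal form in which $p$ is a syllable or is empty, then $\Theta(upv)=\Theta(u)\xi\Theta(v)$ with $\|\xi\|\le2$. Given $g$ and $h$, there are such normal forms $g=upv$, $h=v^{-1}p'u'$ and $gh=u(pp')u'$. Therefore $\Theta(g)\Theta(h)=\Theta(u)\xi\xi'\Theta(u')$ and $\Theta(gh)=\Theta(u)\xi''\Theta(u')$, where $\xi$, $\xi'$ and $\xi''$ have norm at most $2$.
\end{proof}

\begin{defn}
The \emph{basic} right-angled groups are $F_2$, $W_3$ and $\Z/2*(\Z/2\times\Z/2)$. For a parabolic subgroup $P$ of a basic group, $\|\cdot\|_P$ denotes the conjugation-invariant word norm defined by the standard generators together with all elements of $P$.
\end{defn}

\begin{lemma}\label{L:embedding}
Let $U$ be basic, $P$ a proper parabolic subgroup, $Y$ a finite set and $L$ a positive integer. There is a homomorphism $\phi$ from the free group $F(Y)$ to $U$ such that:
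\begin{enumerate}
\item $\|\phi(g)\|$ is even for all $g$;
\item $\|\phi(g)\|_P\geq L\|g\|$ for all $g$;
\item $\|\phi(y^n)\,p\,\phi(y^{-n})\,p'\|\geq2$ for all $y\in Y$, $n\geq1$ and $p,p'\in P\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=\langle a\rangle*V$, where $V=\langle b\rangle$ in the Artin case and $V=\langle s,t\rangle$ in the Coxeter cases. Let $(b_0,b_1,b_2)$ be $(b,b^2,b^3)$ or $(st,s,t)$ accordingly, and put
$$\pi_n=b_1(ab_0)^nab_2\qquad(n\geq1).$$
The words $\pi_n^{\pm1}$ are distinct. Since $b_1,b_2\neq b_0^{\pm1}$, two different occurrences of them share at most an end syllable.

Let $N=18L$. Choose distinct positive even integers $n(y,j)$, for $y\in Y$ and $0\le j\le N+1$, such that those with $1\le j\le N$ exceed all the others. Call $\pi_{n(y,j)}^{\pm1}$ \emph{marked} if $1\le j\le N$. Define
$$\phi(y)=\pi_{n(y,0)}\,a\,\pi_{n(y,1)}\,a\cdots\pi_{n(y,N+1)}\,a.$$
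This word has even length, which gives (1).

Let $g$ be a reduced word. Cancellation in $\phi(g)$ is confined to products of unmarked words of the forms
$$\pi_n\pi_{n'}^{-1}=b_1(ab_0)^{n-n'}b_1^{-1},\qquad \pi_n^{-1}\pi_{n'}=b_2^{-1}(b_0a)^{n'-n}b_2,$$
where $n\ne n'$. Their normal forms begin and end in $V$, and are too short to create a marked word. So the marked words in $\phi(g)$ are exactly those supplied by the letters of $g$. Apply Lemma~\ref{L:counting} to the marked words, with $\Gamma=F(Y)^N$, sending $\pi_{n(y,j)}$ to the letter $y$ in the $j$th factor. Then $\Theta(\phi(g))=(g,\dots,g)$. Every $\pi_n$ involves all generators of $U$, so $\Theta$ is trivial on $P$ and on the generators. Now \eqref{E:lipschitz} gives $N\|g\|\le18\|\phi(g)\|_P$, which is (2).

For (3), let $\eta=\phi(y^n)$. Either $a$ or $b_0$ lies outside $P$. After conjugating $p$ and $p'$ within $P$, we may therefore shorten $\eta$ so that its first and last syllables lie outside $P$, with other syllables between them. In the cyclic word $\eta p\eta^{-1}p'$ these end syllables may merge with their neighbours, but they cannot disappear. Hence this element is not conjugate into a free factor, and its norm is at least $2$.
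\end{proof}

\section{Signed automata}

\begin{defn}
A \emph{signed automaton of dimension $m$} is a finite directed graph with the following data. Each vertex, or \emph{state}, is positive or negative, and each edge joins states of the same sign. Each edge $e$ has a cost $\cost(e)\in\N$ and a label $u(e)\in F(X)^m$, where $X$ is a finite alphabet. The first coordinate of $u(e)$ is a nonempty positive word if $e$ is positive, and the inverse of such a word if $e$ is negative.
\end{defn}

Let $\e$ be any finite sequence of edges, not necessarily a path. Write $|\e|$ for its length, $\cost(\e)$ for its total cost and $u(\e)$ for the product of its labels. The sequence splits into maximal directed paths, called \emph{runs}. Let $\run(\e)$ be their number, and put
$$\err(\e)=\run(\e)+\|u(\e)\|.$$
By \eqref{E:lipschitz}, every real quasimorphism $\psi$ on $F(X)^m$ satisfies
\begin{equation}\label{E:runs}
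\sum_{\text{runs }\mathbf r\text{ of }\e}\psi(u(\mathbf r))=O(\err(\e)).
\end{equation}

\begin{defn}
A signed automaton has \emph{value} $\beta$ if:
\begin{enumerate}
\item[(V1)] there is $C$ such that $\cost(\e)\geq\beta|\e|-C\err(\e)$ for all $\e$;
\item[(V2)] there are sequences $\e$ with $|\e|\to\infty$, $\cost(\e)=\beta|\e|+o(|\e|)$ and $\err(\e)=o(|\e|)$.
\end{enumerate}
\end{defn}

Our first example comes from a substitution. Let $\mu=(3-\sqrt5)/2$, so that $\mu^2=3\mu-1$. On $F(A,B)$ define an endomorphism $\sigma$ and a real homomorphism $\delta$ by
$$\sigma(A)=AAB,\quad\sigma(B)=AB,\qquad\delta(A)=\mu,\quad\delta(B)=\mu-1.$$
Then $\delta\circ\sigma=\mu\delta$. Let $\chi$ be the exponent sum of $A$. For positive words $v$ we have $\chi(\sigma(v))=\chi(v)+|v|$.

The next proof uses a piecewise linear circle action of the $(2,3,7)$ triangle group. Such actions of Fuchsian groups were studied by Ghys \cite{Ghys} and Hashiguchi \cite{Hash}. The inequality is modelled on the sharp isoperimetric inequality for hyperbolic tessellations \cite{HJL}.

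\begin{lemma}\label{L:rho}
There is a homogeneous real quasimorphism $\rho$ on
$$\langle A,B,T\mid TAT^{-1}=\sigma(A),\ TBT^{-1}=\sigma(B)\rangle$$
such that $\rho(v)\geq\delta(v)$ for every positive word $v$ in $A$ and $B$.
\end{lemma}

\begin{proof}
Let $x(t)=t+1$. Let $y$ be the homeomorphism of $\R$ which commutes with $x^7$, takes
$$0,\ 1,\ 2+\mu,\ 3+\mu,\ 7\qquad\text{to}\qquad 2+\mu,\ 3+\mu,\ 7,\ 8,\ 9+\mu,$$
and is affine in between. Its slopes are $1,\mu^{-1},1,\mu$. We have $y^2=x^7$, and $y(t)\geq t+2+\mu$ for all $t$. The map $x^{-1}y$ acts by
$$0\mapsto1+\mu\mapsto3+\mu\mapsto7,\qquad1\mapsto2+\mu\mapsto6\mapsto8.$$
These two orbits contain all its break points, so $(x^{-1}y)^3=x^7$. Thus $y^2$ is central in $\langle x,y\rangle$, and $yxy^{-1}=x^{-1}yx^{-1}$.

Put $A=x^{-2}y$, $B=x^{-3}y$ and $T=x^{-1}yx^5$. Then
\begin{align*}
TxT^{-1}&=x^{-1}(yxy^{-1})x=A,\\
TBT^{-1}&=y^{-2}x^{-1}yx^2(yxy^{-1})^2x=x^{-1}(yxy^{-1})x^{-2}y=AB.
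\end{align*}
Since $A=xB$, we also have $TAT^{-1}=AAB$. So the group in the statement acts on $\R$ by increasing homeomorphisms commuting with $x^7$. The translation number $\rho(g)=\lim g^k(0)/k$ is a homogeneous quasimorphism \cite[Section~2.3]{scl}. Finally, $v(t)\geq t+\delta(v)$ holds for $v=A$ and $v=B$, and hence for all positive words.
\end{proof}

\begin{prop}\label{P:golden}
There is a signed automaton of dimension $2$ with value $\sqrt5-2$.
\end{prop}

\begin{proof}
Take three states, each with one loop for each $v\in\{A,B\}$. The loops are labelled $(v,1)$ at the first state, $(\sigma(v)^{-1},v^{-1})$ at the second and $(v,\sigma(v))$ at the third. Only the second state is negative. The loop $(B,1)$ costs $1$ and the others cost $0$.

Suppose that $\e$ uses $(A,1)$ and $(B,1)$ respectively $n_A$ and $n_B$ times. Homogeneous quasimorphisms are class functions, so $\rho\circ\sigma=\rho$ on $F(A,B)$. Hence $\rho(g_1)-\rho(g_2)$ vanishes on the label $(g_1,g_2)$ of any run at the second or third state. Applying \eqref{E:runs} to this quasimorphism and to $\chi(g_1)-\chi(g_2)$ gives
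$$\mu(n_A+n_B)-n_B\le O(\err(\e)),\qquad|\e|=2n_A+n_B+O(\err(\e)).$$
Thus $\mu|\e|\le(2-\mu)n_B+O(\err(\e))$. This is (V1) with $\beta=\mu/(2-\mu)=\sqrt5-2$.

For (V2), put $v_i=\sigma^i(A)$ and concatenate runs labelled
$$(v_{2j},1),\ (v_{2j}^{-1},v_{2j-1}^{-1}),\ (v_{2j-2},v_{2j-1}),\ (v_{2j-2}^{-1},v_{2j-3}^{-1}),\ \dots,\ (v_0,v_1).$$
The product is $(A,1)$, so $\err(\e)=2j+2$, whereas $|\e|$ grows exponentially in $j$. Since $\mu(n_A+n_B)-n_B=\delta(v_{2j})\to0$, the cost is $\beta|\e|+o(|\e|)$.
\end{proof}

\begin{prop}\label{P:machine}
Let $\epsilon_1,\epsilon_2,\ldots\in\{0,\dots,6\}$, where $\epsilon_j$ is computable in time polynomial in $j$, and let $\gamma=\sum_j\epsilon_j2^{-j}$. Then there is a signed automaton of dimension $3$ with value $\gamma/N$, for some positive integer $N$.
\end{prop}

\begin{proof}
We use a deterministic one-tape Turing machine. Its configurations are written as words over an alphabet $\Sigma$, with the state inserted at the head and the outer blanks omitted. Let $s_j$ be the initial configuration on input $\mathtt1^j$. Let $H(\epsilon,i,i')=\mathtt h_\epsilon\mathtt1^i\mathtt0\mathtt1^{i'}$, where $\mathtt h_0,\dots,\mathtt h_6$ are halting states. Choose the machine so that it stops at once on $s_0$ and, for $j\geq1$, passes from $s_j$ to $H(\epsilon_j,j-1,j-1)$ in polynomially many steps.

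Let $X=\Sigma\sqcup\{\#\}$. A \emph{move} is one of the following pairs of words:
\begin{enumerate}
\item $(s\#,\,s'\#)$, of cost $0$, where $s'$ follows from $s$ in one step;
\item $(H(\epsilon,i,i')\#,\,s_i\#s_{i'}\#)$, of cost $\epsilon$;
\item $(s_0\#,\,1)$, of cost $0$, where $1$ is the empty word.
\end{enumerate}
In each case the second word arises from the first by copying, apart from changes in at most two windows of bounded size. There is therefore a finite graph with a base state whose first-return loops have exactly the moves as their labels and costs. We take each edge to lie on such a loop and to read at least one letter of the first word. Move (3) is a single edge, called the \emph{final} edge. All these states are positive.

Add a positive state with loops $(x,x)$ and a negative state with loops $(x^{-1},x^{-1})$, for $x\in X$, all of cost $0$. As third coordinate, give the final edge $\#^{N-1}$ and every other edge $\#^{-1}$. The integer $N$ is chosen below.

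Put $f_j=-\sum_{i>j}\epsilon_i2^{j-i}\in[-6,0]$, so that $f_0=-\gamma$ and $f_j=\epsilon_j+2f_{j-1}$. For an arbitrary configuration $s$, run the machine from $s$. Set $f(s)=f_0$ if it stops at $s_0$, set $f(s)=\epsilon+f_i+f_{i'}$ if it stops at $H(\epsilon,i,i')$, and set $f(s)=0$ otherwise. Then $|f|\le12$ and $f(s_j)=f_j$. Configurations are syllables in $F(X)=F(\Sigma)*\langle\#\rangle$. By Lemma~\ref{L:counting} there is a real quasimorphism $\Theta$ which adds $\pm f(s)$ for each syllable $s^{\pm1}$.

Let $\psi(g_1,g_2,g_3)=\Theta(g_1)-\Theta(g_2)$. On moves (1) and (2), $\psi$ equals the cost, and on move (3) it equals $-\gamma$. It is additive on concatenations of moves, and it vanishes on runs at the two added states. Any other run consists of complete loops and at most two partial loops. A partial loop has bounded cost and at most two letters $\#$ in each of its first two coordinates, so $\psi$ is bounded on it. If $\e$ contains $\ell$ final edges, then \eqref{E:runs} and the third coordinate give
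$$\cost(\e)=\gamma\ell+O(\err(\e)),\qquad|\e|=N\ell+O(\err(\e)).$$
This proves (V1) with $\beta=\gamma/N$.

For (V2), let $t_0=s_j\#$. Obtain $t_{i+1}$ by applying a move to every configuration in $t_i$, until the empty word is reached. Concatenate paths whose first two coordinates are
$$(t_0,t_1),\ (t_1^{-1},t_1^{-1}),\ (t_1,t_2),\ (t_2^{-1},t_2^{-1}),\ \dots.$$
Their product is $(t_0,1)$, and their number is polynomial in $j$. For each $i\le j$, the process treats $2^{j-i}$ copies of $s_i$, using polynomially many edges in $i$ for each copy. So we can choose $N$, independently of $j$, such that at most $N2^j$ edges are used. There are $2^j$ final edges, and the cost is $\sum_{i\le j}\epsilon_i2^{j-i}=\gamma2^j+O(1)$. Append a run of loops $(\#,\#)$ and an equally long run of loops $(\#^{-1},\#^{-1})$ to bring the length within one of $N2^j$. Then $\err(\e)$ is polynomial in $j$, as required.
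\end{proof}

\section{Irrational values}

We now realise the value of an automaton as a stable length. Two ingredients have appeared before: states are encoded by free letters in \cite{LS}, and conjugation by high powers is used to prevent cancellation in \cite{BGKM}.

\begin{theorem}\label{T:simulation}
Let $G$ be a right-angled group generated by a parabolic subgroup $U_1\times\dots\times U_m$, with each $U_l$ basic, and one further standard generator $z$ which centralises none of the $U_l$. If a signed automaton of dimension $m$ has value $\beta$, then there are $w\in G$ and integers $p>0$ and $q$ such that $\tau(w)=p\beta+q$.
\end{theorem}

\begin{proof}
Adding a constant to every cost adds it to the value, so we may assume that every cost exceeds $m$. Let $e_1,\dots,e_E$ be the edges, let $Q$ be the set of states, and put $Y=X\sqcup Q\sqcup\{c,h,x,y\}$. In $F(Y)^m$, regard the states and $c,h,y$ as elements of the first factor, and $x$ as the diagonal element $(x,\dots,x)$.

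Let $D$ be a positive integer, to be fixed below. For an edge $e$ from a state $e^-$ to a state $e^+$, put
$$\hat u(e)=h^d\,(e^-)^{-1}\,u(e)\,e^+\,h^{-d},$$
where $d=0$ if $e$ is positive and $d=D$ if $e$ is negative. Let $J=2DE$. For $1\le j\le J$, the \emph{type} of $j$ is the $i\in\{1,\dots,E\}$ congruent to $j$ modulo $E$. With this $i$, define
\begin{gather*}
\omega_j=y^{-Dj}\,c^i\,\hat u(e_i)\,c^{E-i}\,y^{Dj},\\
\kappa_1=y^{-DJ}c^{-1}y^D,\qquad\kappa_j=y^{-D(j-1)}c^{-1}y^{Dj}\quad(j>1).
\end{gather*}

\begin{claim}\label{Cl:algebra}
There is an integer $L\geq1$, independent of $D$, with the following property. Let $g$ be a product, in any order and with repetitions allowed, of powers of $x^D$, of $K$ elements $\kappa_j$, and of some elements $\omega_j$. Let $\e$ be the sequence of edges belonging to these $\omega_j$. Then
$$2\cost(\e)+L\|g\|\geq2\beta K/E+\|g\|.$$
Moreover, $\|g\|\geq D$ if $K>0$ or if $x$ has nonzero exponent sum in $g$.
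\end{claim}

\begin{proof}[Proof of claim]
Killing letters does not increase the norm. In particular $\|u(\e)\|\le\|g\|$, and the exponent sum of $c$ gives $\bigl|E|\e|-K\bigr|\le\|g\|$.

Kill $c,h,x,y$ in the first coordinate of $g$. The resulting reduced word has one factor $q^{-1}vq'$ for each run, where $q,q'$ are states and $v$ is a nonempty word whose letters have the sign of the run. Consider the words $aq$, with $q\in Q$ and $a\in X^{\pm1}$ of the same sign. They occur once per run in total, and their inverses never occur. The sum of the corresponding Brooks quasimorphisms therefore takes the value $\run(\e)$. By \eqref{E:lipschitz}, $\err(\e)=O(\|g\|)$, with a constant independent of $D$. The inequality now follows from (V1).

All exponent sums of $x$ and $y$ in $g$ are multiples of $D$. Suppose that $\|g\|<D$, so that they vanish, and that $K>0$. The exponent sum of $y$ is $D$ in $\kappa_j$ for $j>1$, and $-D(J-1)$ in $\kappa_1$. Hence $K\geq J$, and so $|\e|\geq(J-D)/E\geq D$. Kill all letters except $h$ and those of $X$, and take a diagram on the resulting product of the first coordinates of the $h^du(e)h^{-d}$. A chord between letters of $X^{\pm1}$ must join a positive edge to a negative one. It then encloses a subword in which $h$ has exponent sum $\pm D$, and so at least $D$ letters are unmatched. If there is no such chord, at least $|\e|\geq D$ letters are unmatched. Either case contradicts $\|g\|<D$.
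\end{proof}

Let $P_l$ be the proper parabolic subgroup of $U_l$ whose generators commute with $z$. Apply Lemma~\ref{L:embedding} to $U_l,P_l,Y,L$ for each $l$, and let $\phi\colon F(Y)^m\to U_1\times\dots\times U_m$ be the product of the resulting maps. For $j$ of type $i$, put
$$\nu_i=\|\phi(\omega_j)\|=\|\phi(c^E\hat u(e_i))\|,\qquad M_i=\nu_i/2+\cost(e_i).$$
The conjugacy class of $\hat u(e_i)$ does not depend on $D$. So the integers $M_i$ are at most some $M$ which is independent of $D$. Fix $D=6(m+1)M$.

Write each image under $\phi$ as a word in the generators of the $U_l$. For $j$ of type $i$, the $j$th \emph{slot} is the word
$$\Omega_j=\bigl(\phi(x^D)z\bigr)^{M_i}\;\phi\bigl(x^{-DM_i}\omega_jx^{DM_i}\bigr)\;\bigl(\phi(x^D)z\bigr)^{-M_i}.$$
It has norm $\nu_i$. Deleting its $2M_i=\nu_i+2\cost(e_i)$ letters $z^{\pm1}$ leaves a word for $\phi(\omega_j)$. Define
$$w=\phi(\kappa_1)\Omega_1\cdots\phi(\kappa_J)\Omega_J.$$
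We shall prove that
\begin{equation}\label{E:value}
\tau(w)=2D\Bigl(2\beta+\sum_i\nu_i\Bigr).
\end{equation}

\emph{Upper bound.} Take the sequences in (V2), shortened by fewer than $2D$ edges so that $|\e|=2Dk$. The slots of $w^k$ form $|\e|$ rounds, each containing one slot of every type. Suppose that the $n$th edge of $\e$ is $e_i$. In the $n$th round, delete the letters $z^{\pm1}$ from the slot of type $i$, and delete the other slots entirely. Deleting a subword changes the norm by at most the norm of that subword. So these deletions change the norm by at most $|\e|\sum_i\nu_i+2\cost(\e)$.

In what remains, the powers of $y$ and $c$ telescope, leaving a conjugate of $\phi(\prod_{e\in\e}\hat u(e))$. Within a run, the states and the powers of $h$ cancel. Hence this element has norm $O(\err(\e))=o(k)$, which gives the upper bound in \eqref{E:value}.

\emph{Lower bound.} Fix a diagram on $w^k$. Its $z$-chords are pairwise disjoint. The chords of $U_l$ which cross a given $z$-chord spell an element of $P_l$, called its $l$th \emph{leak}.

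Number the letters $z^{\pm1}$ of each slot from the outside inwards, so that each \emph{level} $1,\dots,M_i$ belongs to two letters. A $z$-chord is \emph{closing} if it joins the two letters of one level in one slot, and \emph{stray} otherwise. A slot is \emph{irregular} if it meets a stray chord. It is \emph{closed} if it has a closing chord and is not irregular. All other slots, including the irregular ones, are \emph{open}.

The outermost closing chord of a closed slot cuts off a \emph{cap} containing the middle of that slot. Remove the caps and cut the rest of the disc along the stray chords. Call the pieces \emph{rooms}. The letters of $w^k$ other than $z^{\pm1}$ on the boundary of a room $R$ spell $\phi(g_R)$, where $g_R$ is a product as in Claim~\ref{Cl:algebra}. Denote its data by $K_R$ and $\e_R$. Then $\sum_RK_R=kJ$, and the edges in the sequences $\e_R$ correspond exactly to the open slots. Let $r$ be the number of rooms with $\|g_R\|\geq D$.

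\begin{claim}\label{Cl:irregular}
There are at most $3r$ irregular slots, and hence at most $3Mr$ stray chords.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that a slot contains both ends of a stray chord. An innermost such chord joins different levels, so it cuts off a room in which $x$ has nonzero exponent sum. By Claim~\ref{Cl:algebra}, there are at most $r$ such slots.

Now suppose that $s>0$ slots are joined by chords to other slots. Group them into the classes connected by these chords. This is a non-crossing partition with at most $s/2$ classes. A non-crossing partition of $s$ points into $n$ classes separates the $s$ arcs between the points into $s+1-n$ regions \cite{Kr}. Here each arc contains a word $\phi(\kappa_j)$. Thus more than $s/2$ rooms have $K_R>0$, and Claim~\ref{Cl:algebra} gives $s\le2r$.
\end{proof}

\begin{claim}\label{Cl:closed}
Suppose that the outermost closing chord of a closed slot of type $i$ has $\lambda$ nontrivial leaks. Then the unmatched letters $z^{\pm1}$ of the slot and the other unmatched letters of its cap together number at least $\nu_i+\lambda$.
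\end{claim}

\begin{proof}[Proof of claim]
Let the slot have $n$ closing chords, so that $2(M_i-n)$ of its letters $z^{\pm1}$ are unmatched. We use Remark~\ref{R:cut} throughout.

Suppose that, for some $l$, all $n$ chords have nontrivial $l$th leak. By Lemma~\ref{L:embedding}(3), each of the $n-1$ strips between them has $U_l$-boundary of norm at least $2$. The total is then at least $2M_i-2\geq\nu_i+2m$.

Otherwise, for each $l$, choose a closing chord with trivial $l$th leak. The region inside it has $U_l$-boundary conjugate to the $l$th coordinate of $\phi(\omega_j)$. Summing over $l$ gives $\nu_i$ unmatched letters. If the outermost chord has nontrivial $l$th leak, then the strip between it and the chosen chord has nontrivial $U_l$-boundary. That strip contains a further unmatched letter of $U_l$.
\end{proof}

For a room $R$, let $\Delta_R$ count the unmatched letters on its boundary other than $z^{\pm1}$. Let $d_R$ count the stray chords bounding $R$, and let $\lambda_R$ count the nontrivial leaks of the caps adjoining $R$. The $U_l$-boundary of $R$ is the $l$th coordinate of $\phi(g_R)$ with leaks inserted. Removing a leak changes $\|\cdot\|_{P_l}$ by at most one. By Remark~\ref{R:cut} and Lemma~\ref{L:embedding}(2),
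$$\Delta_R\geq L\|g_R\|-\lambda_R-md_R.$$

An open slot of type $i$ which is not irregular has $\nu_i+2\cost(e_i)$ unmatched letters $z^{\pm1}$. For an irregular slot we may lose this amount, which is at most $2M$. The terms $\lambda_R$ are paid for by Claim~\ref{Cl:closed}, and $\sum_Rd_R\le6Mr$ by Claim~\ref{Cl:irregular}. The number of unmatched letters is therefore at least
$$2Dk\sum_i\nu_i+\sum_R\bigl(2\cost(\e_R)+L\|g_R\|\bigr)-6Mr-6mMr.$$
By Claim~\ref{Cl:algebra}, the middle sum is at least $2\beta kJ/E+Dr$. Since $J/E=2D$ and $D=6(m+1)M$, we obtain $\|w^k\|\geq2Dk(2\beta+\sum_i\nu_i)$. This proves \eqref{E:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Join two standard generators by an edge when they do not commute. The resulting graph is connected, since $G$ is irreducible. Let $n=2$ in the Artin case and $n=3$ in the Coxeter case. A parabolic subgroup whose components all have fewer than $n$ vertices is virtually abelian. So the large product provides two connected sets $V_1,V_2$, of $n$ vertices each, at distance at least two.

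Choose such sets at the least possible distance $d\geq2$. Let $z$ be the vertex following $V_1$ on a shortest path to $V_2$. The set $V_1\cup\{z\}$ has a connected subset of $n$ vertices containing $z$, and this subset lies at distance $d-1$ from $V_2$. Hence $d=2$, and $z$ is adjacent to both sets. The groups $\langle V_1\rangle$ and $\langle V_2\rangle$ are basic and commute, and $z$ centralises neither. Apply Theorem~\ref{T:simulation} and Proposition~\ref{P:golden} in the isometrically embedded subgroup $\langle V_1,V_2,z\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:values}]
Let $m_j$ be the integers approximating $2^j\alpha$, and put $\epsilon_j=m_j-2m_{j-1}+3$. Then $0\le\epsilon_j\le6$ and $\sum_{j\geq1}\epsilon_j2^{-j}=\alpha-m_0+3$. The first statement follows from Proposition~\ref{P:machine} and Theorem~\ref{T:simulation}.

These constructions are effective. A program for $\epsilon_j$ and a polynomial time bound determine $N$, the automaton and the constant in (V1). From these one computes $L$, $\phi$, $M$, $D$ and $w$ in turn, using Lemma~\ref{L:diagram} to compute norms. Given a Turing machine, let $\epsilon_j=1$ if $j$ is a square and the machine has not halted after $j$ steps on the empty input, and let $\epsilon_j=0$ otherwise. Then $\sum_j\epsilon_j2^{-j}$, and hence $\tau(w)$, is rational if and only if the machine halts.
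\end{proof}

\section{Other generating sets}

Suppose that each element of a generating set $S$ has a positive integer weight. The \emph{weighted norm} of $g$ is the least total weight of an expression of $g$ as a product of conjugates of elements of $S^{\pm1}$.

\begin{lemma}\label{L:weights}
Let $S$ be a finite weighted generating set of a free group $F$. There are a free group $F'$ of finite rank, having $F$ as a free factor, and a finite generating set $S'$ of $F'$, such that $\|\cdot\|_{S'}$ restricts to the weighted norm on $F$.
\end{lemma}

\begin{proof}
For $s\in S$ of weight $n$, adjoin free generators $s_1,\dots,s_{n-1}$, and put $s_0=s$ and $s_n=1$. Let $S'$ consist of the elements $s_{i-1}s_i^{-1}$ for $1\le i\le n$, indexed by the pairs $(s,i)$. It generates $F'$, and $\|s\|_{S'}\le n$.

Conversely, express $g\in F$ as a product of conjugates of elements of $S'$ and their inverses. For each $s$, choose an index $i$ which is used least often. Retract $F'$ to $F$ by sending $s_j$ to $s$ for $j<i$ and to $1$ for $j\geq i$. The chosen generator goes to $s$, and the other $n-1$ go to $1$. The resulting expression has weight at most the original number of factors.
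\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Let $K$ be a large integer. Give $F(A,B,T,c)$ the following weighted generating set:
\begin{itemize}
\item the two relators of Lemma~\ref{L:rho}, of weight $1$;
\item the elements $A$, $B$, $T$ and $cA^{-1}$, of weight $K$;
\item the element $cB^{-1}$, of weight $K+2$.
\end{itemize}
We show that $c$ has stable weighted norm $K+1+\mu$. Lemma~\ref{L:weights} then gives an example in some finite rank. Adjoining further free generators to both the group and the generating set gives every larger rank.

For a positive word $v$ in $A,B$ of length $k$, let $n_A$ and $n_B$ count its letters, so that $\delta(v)=\mu k-n_B$. First take $v=\sigma^j(A)$. We can turn $c^k$ into $v$ with weight $Kk+2n_B$. We can then turn $v$ into a conjugate of $A$ using $\sum_{i<j}|\sigma^i(A)|=n_A-1$ relators. The total weight for $c^k$ is at most $(K+1)k+n_B+K$. Since $\delta(v)\to0$, this gives the upper bound.

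For the lower bound, an expression for $c^k$ gives a van Kampen diagram of no greater weight, with faces labelled by the weighted generators. The boundary word is positive, so each boundary edge lies on a face. That face is a bigon labelled $cA^{-1}$ or $cB^{-1}$, and distinct boundary edges lie on distinct bigons. Collapsing these $k$ bigons leaves a diagram for a positive word $v$ of length $k$ in $A,B$. Suppose that it has $n$ faces labelled by the two relators and $n'$ other faces. The original weight is at least
$$Kk+2n_B+n+Kn'.$$

Now send $c$ to $A$. The exponent sum of $A$ gives $n_A\le n+n'$. In the group of Lemma~\ref{L:rho}, the element $v$ is a product of at most $n'$ conjugates of $A$, $B$, $T$, $AB^{-1}$ and their inverses. By \eqref{E:lipschitz},
$$\mu k-n_B\le\rho(v)\le Cn',$$
with $C$ independent of $K$. For $K\geq C+1$, the weight is thus at least
$$(K+1)k+n_B+(K-1)n'\geq(K+1+\mu)k.\qedhere$$
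\end{proof}

\section{Rational values}

A subset of $\N^n$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. Semilinear sets are closed under intersections and projections. We need two known results.

\begin{theorem}[{Lohrey--Steinberg, \cite[Section~3]{LS}}]\label{T:LS}
Let $G\in\mathcal C$ have a finite symmetric generating set $S$. Let $Z$ be a finite alphabet disjoint from $S$, and let $\mathcal L\subseteq(S\sqcup Z)^*$ be a regular language. For each word of $\mathcal L$ which represents $1$ after the letters of $Z$ are erased, record the number of occurrences of each letter of $Z$. The resulting subset of $\N^Z$ is semilinear. \qed
\end{theorem}

\begin{lemma}[{Jaspars, \cite[Lemma~2.5 and Corollary~3.11]{Jas}}]\label{L:envelope}
Let $\Omega\subseteq\N^2$ be semilinear, and suppose that $a_k=\min\{\ell:(k,\ell)\in\Omega\}$ exists for every $k$. If $a_{k+1}-a_k$ is bounded above, then $(a_k)_k$ is uniformly semi-arithmetic. \qed
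\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:rational}]
The norm is additive over the irreducible factors, and a sum of uniformly semi-arithmetic sequences is uniformly semi-arithmetic. So we may assume that $G\in\mathcal C$. The norm of an element is the least number of letters which must be deleted from any given word for it to obtain $1$. This follows from Lemma~\ref{L:diagram} for right-angled groups; for general Coxeter groups see \cite{Dyer} and \cite{BGKM} with its erratum.

We follow \cite{Jas}. Choose words $w_i$ representing $g_i$, and new letters $d,y_1,\dots,y_n$. Let $\mathcal D_i$ be the finite set of words obtained from $w_i$ by replacing any subset of its letters by $d$. Apply Theorem~\ref{T:LS} to
$$\mathcal L=(\mathcal D_1y_1)^*\cdots(\mathcal D_ny_n)^*.$$
Intersect the resulting set with the set on which all the $y_i$ occur equally often, and project. This shows that the pairs $(k,\ell)$ for which deleting $\ell$ letters from $w_1^k\cdots w_n^k$ can give $1$ form a semilinear set. Its minima are $a_k=\|g_1^k\cdots g_n^k\|$, and $a_{k+1}-a_k\le\sum_i\|g_i\|$. Lemma~\ref{L:envelope} completes the proof.
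\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dichotomy}]
If an irreducible factor contains a large product, apply Theorem~\ref{T:main}. Otherwise each irreducible factor is built from cyclic groups by free products and by direct products with virtually abelian groups. Both operations preserve $\mathcal C$, so Theorem~\ref{T:rational} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C.~I. Avery and L.~Chen, \emph{Stable torsion length}, arXiv:2103.14116.

\bibitem{BGKM} M.~Brandenbursky, \'S.~R. Gal, J.~K\k{e}dra and M.~Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. \textbf{58} (2016), 153--176; with erratum in arXiv:1310.2921.

\bibitem{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, in Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97}, Princeton Univ. Press, 1981, 53--63.

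\bibitem{scl} D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{Cal} D.~Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. \textbf{22} (2009), 941--961.

\bibitem{Dyer} M.~J. Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2591--2595.

\bibitem{FLM} F.~Fournier-Facio, M.~Lotz and T.~Marquis, \emph{Stable reflection length in Coxeter groups}, arXiv:2504.00229.

\bibitem{Ghys} \'E.~Ghys, \emph{Sur l'invariance topologique de la classe de Godbillon--Vey}, Ann. Inst. Fourier \textbf{37} (1987), 59--76.

\bibitem{HJL} O.~H\"aggstr\"om, J.~Jonasson and R.~Lyons, \emph{Explicit isoperimetric constants and phase transitions in the random-cluster model}, Ann. Probab. \textbf{30} (2002), 443--473.

\bibitem{Hash} N.~Hashiguchi, \emph{PL-representations of Anosov foliations}, Ann. Inst. Fourier \textbf{42} (1992), 937--965.

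\bibitem{Jas} H.~Jaspars, \emph{The stable conjugation-invariant word norm is rational in free groups}, arXiv:2304.03618.

\bibitem{Kr} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{LS} M.~Lohrey and B.~Steinberg, \emph{The submonoid and rational subset membership problems for graph groups}, J. Algebra \textbf{320} (2008), 728--755.

\bibitem{Mih} K.~A. Mihailova, \emph{The occurrence problem for direct products of groups}, Mat. Sb. \textbf{70} (1966), 241--251.

\bibitem{Rolli} P.~Rolli, \emph{Split quasicocycles}, arXiv:1305.0095.

\bibitem{Zh} D.~Zhuang, \emph{Irrational stable commutator length in finitely presented groups}, J. Mod. Dyn. \textbf{2} (2008), 499--507.

\end{thebibliography}
\end{document}
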